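\documentclass[12pt, a4paper]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of convergence for a variation of the Canadisation algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kleinert and van Schaik \cite{KvS} price a finite expiry American option driven by a L\'evy process by allowing exercise only at the first $k$ jump times of an independent Poisson process of rate $n$, or at time zero. Their main theorem says that, for a bounded and continuous payoff, the resulting values obey a one step recursion and converge to the value of the option with expiry date $T$ when $k/n \to T$. We give a short, self-contained proof of this theorem in full generality. The original argument relies on the convergence of Carr's `Canadisation' method, established by Bouchard et al \cite{BET}. Here that result is replaced by one application of Fubini's theorem to an explicit exercise rule, and all errors are controlled path by path by a single maximal inequality.
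\end{abstract}

\noindent
{\footnotesize Keywords: L\'evy processes, optimal stopping, American options, Canadisation}

\section{Introduction}

Let $X$ be a real valued L\'evy process with c\`adl\`ag paths, started from $x$ under $\Prob_x$. Write $\mathbf{F}$ for the natural enlargement of its filtration and $\mathcal{T}$ for the collection of $\mathbf{F}$-stopping times. An American option with payoff function $f$, discount rate $r \geq 0$ and expiry date $T \in [0,\infty)$ has value
\begin{equation}\label{def_v}
v(T,x) = \sup_{\tau \in \mathcal{T}} \E_x \left[ Y_{\tau \wedge T} \right], \qquad \text{where } Y_t := e^{-rt} f(X_t).
\end{equation}
The standard example is the put, for which $f(x)=\max\{K-e^x,0\}$.

Since $v$ is rarely explicit, Carr \cite{Carr} suggested replacing $T$ by a sum of independent exponential random variables. This method, known as Canadisation, turns (\ref{def_v}) into a chain of perpetual stopping problems, and its convergence was proved by Bouchard, El Karoui and Touzi \cite{BET}. Kleinert and van Schaik \cite{KvS} went further and confined exercise to the points of the random grid. Each step of their algorithm is then only an integral followed by a maximum, which they evaluate in closed form for the put driven by a meromorphic L\'evy process. The algorithm is justified by their Theorem 3.1, and the purpose of this note is to give a simpler proof of that theorem. (All references to \cite{KvS} are to the arXiv version of April 2013, the only one we have consulted.)

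We know of no proof of the theorem other than the original one, but the ideas used below have clear precedents. The recursion comes from Snell's martingale argument \cite{Snell}, cf.\ also Chapter I of \cite{PS} and, on a Poisson grid, Theorem 3.3 of Saarinen and Taipale \cite{ST}. Integrating out the grid and then using right continuity at the expiry date is the idea behind the upper bound in \cite{BET}. The use of Fubini's theorem to remove an independent randomisation from a stopping time is standard, see e.g.\ Coquet and Toldo \cite{CT}, whose general convergence theorem further involves Aldous' criterion and compactness of randomised stopping times. Rounding a stopping time up to the grid is done in \cite{KvS} itself. For perpetual problems, conditioning on the Poisson process appears in Lange and Ralph \cite{LR} and pathwise rounding in Palmowski, P\'erez and Yamazaki \cite{PPY}; the limits studied there involve neither a random expiry date nor a modified discount factor. Finally, comparing a Poisson grid with a deterministic one is familiar from the Euler--Poisson scheme \cite{FKS}. Our contribution is to show that the most elementary form of each of these ideas suffices.

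Section \ref{sec_alg} recalls the algorithm and explains which parts of the original argument are no longer needed. Section \ref{sec_main} contains the theorem and its proof.

\section{The algorithm and comparison with the original proof}\label{sec_alg}

For each $n \geq 1$ let $N^{(n)}$ be a Poisson process of rate $n$, independent of $X$, with jump times $T^{(n)}_1<T^{(n)}_2<\ldots$, and put $T^{(n)}_0=0$. Nothing is assumed about the dependence between these processes for different $n$. Write $\widetilde{\mathbf{F}}^{(n)}=(\widetilde{\mathcal{F}}^{(n)}_t)_{t \geq 0}$ for the natural enlargement of the filtration of $(X,N^{(n)})$, and $\widetilde{\mathcal{T}}^{(n)}$ for those of its stopping times that take values in $\{T^{(n)}_0,T^{(n)}_1,\ldots\}$. The algorithm discounts a payment at the $j$-th grid point by $D^{(n)}(T^{(n)}_j):=e^{-rj/n}$ and computes
\begin{equation}\label{def_V}
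V_k^{(n)}(x) := \sup_{\tau \in \widetilde{\mathcal{T}}^{(n)}} \E_x \left[ D^{(n)}(\tau \wedge T^{(n)}_k) f(X_{\tau \wedge T^{(n)}_k}) \right], \qquad k \geq 0.
\end{equation}

The proof in \cite{KvS} passes from (\ref{def_V}) to (\ref{def_v}) through two further families of value functions: a version of (\ref{def_V}) with the true discount factor, and Carr's approximations. Its upper bound quotes the convergence of the latter from \cite{BET}. That result concerns iterated essential suprema in continuous time, and it needs the general theory of Snell envelopes to aggregate them into measurable processes (cf.\ Theorem 3.1, Proposition 4.1 and Lemma 4.1 in \cite{BET}). The lower bound first reduces to stopping times with finitely many values, and then treats the rounding and the random expiry date by separate limit arguments. The discount factor requires a further computation.

We compare (\ref{def_V}) with (\ref{def_v}) directly, using two observations. First, the recursion supplies an optimal rule which looks only at the values of $X$ on the grid. Once the grid is held fixed this rule belongs to $\mathcal{T}$, so Carr's approximations and \cite{BET} can be dropped. Second, the grid is uniformly close to $0,1/n,2/n,\ldots$ up to the expiry date. This one fact controls the expiry date, the mesh and the discount factor together. It does so almost surely, so that arbitrary stopping times can be rounded without being discretised first.

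Apart from Doob's maximal inequality and optional stopping in finite discrete time, we use two textbook properties of a L\'evy process $Z$ in $\mathbb{R}^d$ (cf.\ Chapter I of \cite{Bertoin}). The first is that $Z$ a.s.\ does not jump at a given deterministic time. The second is the strong Markov property: for a finite stopping time $\sigma$, the process $(Z_{\sigma+t}-Z_\sigma)_{t \geq 0}$ is independent of the past at $\sigma$ and has the law of $(Z_t-Z_0)_{t \geq 0}$.

\section{Main result \& proof}\label{sec_main}

The following is Theorem 3.1 of \cite{KvS}.

\begin{theorem}\label{thm_main} Suppose that $f$ is bounded and continuous.
\begin{itemize}
\item[(i)] Let $n \geq 1$ and let $\xi^{(n)}$ be exponential with mean $1/n$ and independent of $X$. Then $V_0^{(n)}=f$ and, for $k \geq 1$ and $x \in \mathbb{R}$,
\begin{equation}\label{rec}
V_k^{(n)}(x)=\max \left\{ f(x), e^{-r/n} \E_x \left[ V_{k-1}^{(n)}(X_{\xi^{(n)}}) \right] \right\}.
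\end{equation}
\item[(ii)] Let $T \in [0,\infty)$ and let $k(n) \geq 0$ be integers with $k(n)/n \to T$. Then, as $n \to \infty$,
\[ T^{(n)}_{k(n)} \to T \text{ a.s.} \qquad \text{and} \qquad V_{k(n)}^{(n)}(x) \to v(T,x) \text{ for every } x \in \mathbb{R}. \]
\end{itemize}
\end{theorem}

\begin{proof} Fix $x$. Suppressing $n$ in the notation, write
\[ T_j = T^{(n)}_j, \qquad \mathcal{G}_j = \widetilde{\mathcal{F}}^{(n)}_{T_j}, \qquad R_j = e^{-rj/n} f(X_{T_j}). \]

Ad (i). A random index $\nu \in \{0,\ldots,k\}$ is a $(\mathcal{G}_j)$-stopping time exactly when $T_\nu$ is an $\widetilde{\mathbf{F}}^{(n)}$-stopping time, because $\{\nu \leq j\}=\{T_\nu \leq T_j\}$ and $\{T_\nu \leq t\}=\bigcup_j \{\nu=j,\, T_j \leq t\}$. Hence $V^{(n)}_k(x)$ is the supremum of $\E_x[R_\nu]$ over such $\nu$.

Let $W_0=f,W_1,W_2,\ldots$ be the bounded Borel functions generated by the recursion (\ref{rec}), and set $M_j=e^{-rj/n}W_{k-j}(X_{T_j})$. By the strong Markov property of the L\'evy process $(X,N^{(n)})$, the increment $X_{T_{j+1}}-X_{T_j}$ is independent of $\mathcal{G}_j$ and distributed as $X_{\xi^{(n)}}-X_0$. Therefore
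\[ M_k=R_k, \qquad M_j=\max \left\{ R_j, \E_x [ M_{j+1} \,|\, \mathcal{G}_j ] \right\} \quad \text{for } j<k. \]
So $M$ is a supermartingale dominating $R$, and it is a martingale up to the first index at which it equals $R$, namely
\begin{equation}\label{rule}
\nu^* = \min \left\{ j \leq k \, : \, W_{k-j}(X_{T_j})=f(X_{T_j}) \right\}.
\end{equation}
Optional stopping gives $\E_x[R_\nu] \leq W_k(x)$ for every $\nu$ as above, with equality for $\nu^*$. Thus
\begin{equation}\label{opt}
V^{(n)}_k(x)=W_k(x)=\E_x[R_{\nu^*}].
\end{equation}

Ad (ii). Take $k=k(n)$. Note that the process $Y$ from (\ref{def_v}) is bounded, right continuous and a.s.\ continuous at $T$.

\emph{Step 1: the grid.} Put $\Delta_n=\max_{j \leq k} |T_j-j/n|$. The sequence $(T_j-j/n)_j$ is a martingale and $nT_k$ is a sum of $k$ independent standard exponentials, so for $\eps>0$ Doob's inequality yields
\[ \Prob_x(\Delta_n \geq \eps) \leq \frac{\E_x[(T_k-k/n)^4]}{\eps^4} = \frac{3k^2+6k}{\eps^4 n^4} = O(n^{-2}). \]
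By the Borel--Cantelli lemma $\Delta_n \to 0$ a.s., and in particular $T_k \to T$ a.s. Since $t \mapsto e^{-rt}$ is $r$-Lipschitz on $[0,\infty)$ and $Y$ is right continuous, it follows that
\[ \delta_n := \max_{j \leq k} \left| R_j - Y_{T_j \wedge T} \right| \leq r \|f\|_\infty \Delta_n + \sup_{T \leq t \leq T \vee T_k} |Y_t-Y_T| \longrightarrow 0 \quad \text{a.s.} \]
As $\delta_n \leq 2\|f\|_\infty$, also $\E_x[\delta_n] \to 0$.

\emph{Step 2: the upper bound.} Hold the grid fixed at $0=t_0<\ldots<t_k$. The rule (\ref{rule}) then stops at the first $t_j$ with $W_{k-j}(X_{t_j})=f(X_{t_j})$, and this time belongs to $\mathcal{T}$. Since the grid is independent of $X$, integrating over its law gives $\E_x[Y_{T_{\nu^*} \wedge T}] \leq v(T,x)$ by Fubini's theorem. With (\ref{opt}) we obtain
\[ V^{(n)}_k(x) \leq v(T,x)+\E_x[\delta_n] \longrightarrow v(T,x). \]

\emph{Step 3: the lower bound.} Take any $\tau \in \mathcal{T}$ with $\tau \leq T$, and let $\nu_n$ be the first $j$ with $T_j \geq \tau \wedge T_k$. Then $\nu_n \leq k$ and $\{\nu_n \leq j\}=\{\tau \wedge T_k \leq T_j\} \in \mathcal{G}_j$. The gaps between $T_0,\ldots,T_k$ are at most $1/n+2\Delta_n$, so
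\[ \tau \wedge T_k \leq T_{\nu_n} \leq \tau+1/n+2\Delta_n. \]
By Step 1, a.s.\ $T_{\nu_n} \to \tau$, and on $\{\tau<T\}$ we have $T_{\nu_n} \geq \tau$ for all large $n$. Hence $Y_{T_{\nu_n} \wedge T} \to Y_\tau$ a.s., by right continuity on $\{\tau<T\}$ and by continuity at $T$ on $\{\tau=T\}$. Bounded convergence now shows that
\[ V^{(n)}_k(x) \geq \E_x[R_{\nu_n}] \geq \E_x[Y_{T_{\nu_n} \wedge T}]-\E_x[\delta_n] \longrightarrow \E_x[Y_\tau]. \]
Taking the supremum over $\tau$ gives $\liminf_n V^{(n)}_{k(n)}(x) \geq v(T,x)$, which together with Step 2 completes the proof.
\end{proof}

\begin{remark} In part (ii) the L\'evy property enters only through (\ref{opt}) and the absence of a jump at $T$. The dimension plays no role anywhere, so the theorem and its proof hold word for word for L\'evy processes in $\mathbb{R}^d$.
\end{remark}

\begin{remark} Step 1 also closes a gap in the treatment of the discount factor in \cite{KvS}. There the error is bounded by a constant times
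\[ \sup_{\tau \in \widetilde{\mathcal{T}}^{(n)}} \sum_{j=0}^{k} \Prob_x(\tau=T_j)^{1/2} a_j, \qquad \text{where } a_j=\E_x \left[ (e^{-rj/n}-e^{-rT_j})^2 \right]^{1/2}, \]
and the supremum is said to be attained at $\tau=T_k$. For $r,T>0$, however, this bound does not tend to zero. Indeed,
\[ a_j^2 \geq \mathrm{Var}(e^{-rT_j}) = \Big( \frac{n}{n+2r} \Big)^{j}-\Big( \frac{n}{n+r} \Big)^{2j} \geq \frac{j r^2 e^{-2rj/n}}{n(n+2r)}, \]
so that $a_j \geq c\sqrt{j}/n$ for $j \leq k$, with $c>0$ independent of $n$. The index $\nu=\lceil k e^{-nT_1} \rceil$ is a $(\mathcal{G}_j)$-stopping time, uniformly distributed on $\{1,\ldots,k\}$, and for $\tau=T_\nu$ the sum is at least $2ck/(3n) \to 2cT/3$. Taking the maximum over $j$ before the expectation, as in $\delta_n$, avoids this loss.
\end{remark}

\end{document}
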